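# Bounds on Magnetotransport in the Normal State of La$_{1.85}$Sr$_{0.15}$Cu$_{1-y}$Zn$_y$O$_4$ and Other Cuprates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact relations between the resistivity, the Hall angle and the orbital magnetoresistance (OMR). They hold for the linearized Boltzmann equation with any fixed Fermi surface, any vertex corrections and any microstructure. Let $n$ and $h$ be the temperature exponents of $\rho$ and $\cot\Theta_H$, and let the exponents of the scattering rates lie between 0 and $p$. Then $\zeta=(\Delta\rho/\rho)/\tan^2\Theta_H$ is at least $(h-n)^2/[4n(p-n)]$, and this bound is attained. For rates concave in $T^2$, the laws $\rho\propto T$ and $\cot\Theta_H\propto T^2$ require $\zeta\ge1/2$, and every such value occurs. For two additive scattering mechanisms we obtain a test of the data which is both necessary and sufficient. The reported behavior of optimally doped YBa$_2$Cu$_3$O$_{7-\delta}$ violates the bound for elastic plus $T$-linear scattering. The zinc-doped La$_{1.85}$Sr$_{0.15}$CuO$_4$ films satisfy the bound. Their strain scaling is that of a geometrical obstruction of the current, and their three empirical laws are reproduced exactly by a collision operator with two modes.

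## I. Introduction

Near optimal doping the in-plane transport of the cuprates is summarized by three empirical relations [1–3],

$$\rho=\rho_0+AT, \tag{1}$$

$$\cot\Theta_H=\alpha T^2+C, \tag{2}$$

$$\Delta\rho/\rho=\zeta\tan^2\Theta_H. \tag{3}$$

Malinowski *et al.* [3] tested all three in La$_{1.85}$Sr$_{0.15}$Cu$_{1-y}$Zn$_y$O$_4$ (LSCZNO) films. They found that zinc lowers $\zeta$ by a factor of about three, and inferred different relaxation rates for the Hall effect and the OMR. They also found that strain multiplies $\rho$ and $\cot\Theta_H$ by a common factor while leaving the OMR alone. None of the models which they examined accounted for all of this, and the two most recent ones were left undecided.

The theories have so far been judged one at a time. Besides the two-lifetime proposal of Anderson [4], they include cold spots [5], two patches [6], saturating rates [7], and spin fluctuations with vertex corrections [8]. The last two can give Eq. 3 for suitable parameters. Varma and Abrahams combined $T$-linear scattering with small-angle impurity scattering [9]. Their expansion was challenged by Hlubina [10], and Carter and Schofield [11] could not obtain Eq. 3 for any of the Fermi surfaces which they studied numerically. Elastic plus $T$-linear ("Planckian") scattering has since been fitted successfully to an overdoped cuprate at low temperature [12].

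Such calculations leave open whether another Fermi surface or scattering kernel would do better. The only general restriction on $\zeta$ known to us is $\zeta\ge0$, which follows from writing the OMR as a variance of the local Hall angle [2].

In this paper we show that any change of the Hall coefficient with temperature or impurity content forces a minimum OMR. The minimum is fixed by measured quantities and by the range of the scattering exponents, so that whole classes of models can be tested at once. The work is analytical, and all experimental numbers are taken from the literature.

Section II defines the transport equation. The bounds and their converse are derived in section III and applied to the LSCZNO films in section IV. Section V compares them with other experiments and with the models, and section VI is a summary.

## II. Transport equation

Let $\phi$ be the deviation of the distribution from equilibrium and $\mathbf J(\phi)$ its mean current. In a field $B$ normal to the planes, the linearized Boltzmann equation can be written as [13]

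$$(\psi,(L+BM)\phi)=\mathbf E\cdot\mathbf J(\psi)\quad\text{for all }\psi. \tag{4}$$

The collision operator $L$ is symmetric and positive, and includes the scattering-in terms. The Lorentz operator $M$ is antisymmetric. We write $L[\phi]=(\phi,L\phi)$.

Equation 4 also covers specimens which are inhomogeneous on scales longer than the mean free path. In that case $\phi$ and $\psi$ depend on position and carry divergence-free currents, and the scalar product includes a spatial average. The fluctuating part of the electric field is a gradient and drops out.

We make three assumptions:

- $\mathbf J$ and $M$ do not depend on $T$ or $y$, energies being measured in units of $k_BT$. This means a fixed band structure which is smooth on that scale.
- $L$ does not depend on $B$, and depends smoothly on $T$ and $y$.
- The specimen is invariant, at least on average, under a rotation by $90^\circ$.

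The reader may regard $L$ and $M$ as matrices of arbitrary size. The proofs of the bounds do not involve the dimension, and apply in the continuum whenever the weak-field expansion exists.

Let $V_0$ be the space of distributions with no mean current. Let $u$ and $v$ be the zero-field solutions carrying unit current along two perpendicular axes. By Eq. 4, $(z,Lu)=(z,Lv)=0$ for $z\in V_0$, so that

$$L[u+z]=\rho+L[z],\qquad z\in V_0. \tag{5}$$

This is the usual variational principle [13].

In a field the solution with the same current is $\phi=u+Bw+O(B^2)$, where $w\in V_0$ and $(z,Lw)=-(z,Mu)$ for all $z\in V_0$. Taking $\psi=\phi$ in Eq. 4 gives $\rho(B)=L[\phi]=\rho+B^2L[w]+\dots$, and taking $\psi=v$ gives the Hall field. The Hall coefficient $R$ and the coefficient $\mu=\Delta\rho/B^2$ are therefore

$$R=(v,Mu),\qquad \mu=L[w]=\max_{z\in V_0}\frac{(z,Mu)^2}{L[z]}. \tag{6}$$

The same formula for $\mu$ holds with $v$ in place of $u$. We define

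$$n=\frac{d\ln\rho}{d\ln T},\qquad h=\frac{d\ln|\cot\Theta_H|}{d\ln T},\qquad \zeta=\frac{\rho\mu}{R^2},$$

so that $d\ln |R|/d\ln T=n-h$. We do not assume that $n$, $h$ or $\zeta$ is constant.

We say that the scattering exponents lie between 0 and $p$ if, for $T_1<T_2$ and all $\phi$,

$$L_1[\phi]\le L_2[\phi]\le\kappa L_1[\phi],\qquad \kappa=(T_2/T_1)^p. \tag{7}$$

$L[\phi]$ is a sum of squares weighted by transition rates, so it is enough that each rate have this property. The property follows, in particular, if each rate is a nonnegative concave function of $T^p$ for all $T>0$.

The models of Refs. [9–12] are concave with $p=1$. Sums of constant, linear and quadratic rates [5,6] are concave with $p=2$, and so is a quadratic rate with a saturating shunt [7].

The same holds for scattering by an overdamped mode in equilibrium, with spectrum $\omega/(\omega^2+\omega_q^2)$ and $\omega_q=\omega_0+\lambda T$, where $\omega_0,\lambda\ge0$ may depend on $q$. A transition with energy transfer $\xi T$ then has a weight proportional to $T^2/(\xi^2T^2+\omega_q^2)$. Its derivative with respect to $T^2$ is $\omega_0\omega_q/(\xi^2T^2+\omega_q^2)^2$, which is nonnegative and decreasing.

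## III. Relation between Hall effect and magnetoresistance

### A. Comparison of two states

Let the subscripts 1 and 2 denote two temperatures or two impurity concentrations. The difference $d=u_2-u_1$ carries no current, and Eq. 5 gives

$$a\equiv L_1[d]=L_1[u_2]-\rho_1,\qquad b\equiv L_2[d]=L_2[u_1]-\rho_2 .$$

By symmetry $v_2-v_1$ gives the same two numbers. Since $M$ is antisymmetric,

$$R_2-R_1=(v_2-v_1,Mu_2)-(u_2-u_1,Mv_1).$$

Both differences lie in $V_0$. Applying Eq. 6 in state 2 to the first term and in state 1 to the second, we obtain

$$|R_2-R_1|\le\sqrt{\mu_1a}+\sqrt{\mu_2b}. \tag{8}$$

The Hall coefficient can change only if the distribution changes shape, and the OMR limits the effect of such a change. It remains to bound $a$ and $b$ by measured resistivities.

### B. Bounded scattering exponents

*If Eq. 7 holds, then*

$$|R_2-R_1|\le\sqrt{(\rho_2-\rho_1)(\kappa\rho_1-\rho_2)}\left(\sqrt{\frac{\mu_1}{\kappa\rho_1}}+\sqrt{\frac{\mu_2}{\rho_2}}\right). \tag{9}$$

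To prove this, put $X=\rho_2-\rho_1$ and $Y=\kappa\rho_1-\rho_2$. Both are nonnegative by Eqs. 5 and 7. Apply the first inequality of Eq. 7 to the distribution

$$Yu_1+\kappa\rho_1d=Yu_2+\rho_2d,$$

and the second to

$$Xu_1-\rho_1d=Xu_2-\rho_2d.$$

Evaluating each side with Eq. 5 gives

$$\kappa^2\rho_1^2a-\rho_2^2b\le XY^2,\qquad \rho_2^2b-\kappa\rho_1^2a\le X^2Y .$$

Since $X+Y=(\kappa-1)\rho_1$, the sum of these inequalities is $a\le XY/(\kappa\rho_1)$. Since $Y+\kappa X=(\kappa-1)\rho_2$, the first plus $\kappa$ times the second is $b\le XY/\rho_2$. Substitution in Eq. 8 gives Eq. 9.

Now let $T_2=T_1e^\delta$ with $\delta\to0$. Then $X\simeq n\rho\delta$ and $Y\simeq(p-n)\rho\delta$. We find that $0\le n\le p$ and

$$(h-n)^2\le4\zeta\,n(p-n). \tag{10}$$

The identity $p^2(h-n)^2-4h(h-p)n(p-n)=[ph-(2h-p)n]^2$ then gives a bound which does not involve the resistivity exponent,

$$\zeta\ge h(h-p)/p^2. \tag{11}$$

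Equation 10 cannot be improved. Consider two Drude bands, one with a constant rate and one with a rate proportional to $T^p$. Let $f$ be the fraction of the conductivity in the second band, and $\theta_1,\theta_2$ the two Hall angles. Then

$$n=pf,\qquad \tan\Theta_H=(1-f)\theta_1+f\theta_2,\qquad \Delta\rho/\rho=f(1-f)(\theta_2-\theta_1)^2 .$$

We have $df/d\ln T=-pf(1-f)$ and $d\theta_2/d\ln T=-p\theta_2$, so that

$$(h-n)\tan\Theta_H=2pf(1-f)(\theta_2-\theta_1).$$

Equation 10 is thus an equality at every temperature.

The rotational symmetry is not essential. For an orthorhombic crystal with principal axes $a$ and $b$, the same proof, carried out separately for $u$ and $v$, gives

$$\left|\frac{dR}{d\ln T}\right|\le\sqrt{n_a(p-n_a)\rho_a\mu_b}+\sqrt{n_b(p-n_b)\rho_b\mu_a}.$$

### C. Additive and concave scattering

A second bound follows from the curvature of the resistivity. *If $L[\phi]$ is concave in a parameter $s$ for every $\phi$, then*

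$$\left(\frac{dR}{ds}\right)^2\le-2\mu\,\frac{d^2\rho}{ds^2}. \tag{12}$$

Indeed, the concave function $s\mapsto L_s[u_2]$ lies above $\rho(s)$ and touches it at $s_2$. Its slope there is therefore $\rho'(s_2)$, and

$$a\le\rho_2+(s_1-s_2)\rho'(s_2)-\rho_1=-\tfrac12\rho''(s_2-s_1)^2+o\big((s_2-s_1)^2\big).$$

The same estimate holds for $b$, and Eq. 8 gives Eq. 12 as $s_2\to s_1$.

With $s=y$, Eq. 12 shows that a dependence of $R$ on additive impurities requires a definite deviation from Matthiessen's rule. With $s=T^p$ and $\dot n=dn/d\ln T$, it becomes

$$(h-n)^2\le2\zeta\,[\,n(p-n)-\dot n\,]. \tag{13}$$

If Eq. 1 holds exactly, then $\dot n=n(1-n)$ and the bracket equals $(p-1)n$. There are two consequences.

*(1)* For $p=1$, an exactly linear resistivity forces a constant Hall coefficient.

*(2)* For $p=2$ we have $\zeta\ge(h-n)^2/2n$. The laws $\rho\propto T$ and $\cot\Theta_H\propto T^2$ therefore require $\zeta\ge1/2$.

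Every value $\zeta\ge1/2$ occurs. Take independent Drude pockets of equal weight with rates $T^2+\eta^2$, where $\eta$ is uniformly distributed up to a cutoff which we send to infinity. This is the distribution of rates used in Ref. [5]. Give the pockets cyclotron frequencies $\omega B$, distributed independently of $\eta$. Then

$$\sigma_{xx}+i\sigma_{xy}\propto\big\langle(T^2-i\omega B)^{-1/2}\big\rangle=\frac1T\left[1+\frac{i\langle\omega\rangle B}{2T^2}-\frac{3\langle\omega^2\rangle B^2}{8T^4}+\dots\right].$$

Using $\Delta\rho/\rho=-\Delta\sigma_{xx}/\sigma_{xx}-\tan^2\Theta_H$, we recover Eqs. 1–3 with $\rho_0=C=0$ and

$$\zeta=\frac{3\langle\omega^2\rangle}{2\langle\omega\rangle^2}-1 .$$

This covers the whole range from $1/2$ upward.

We can also bound the shares of the individual mechanisms. Suppose that $L=\sum_qT^qL^{(q)}$ with $L^{(q)}\ge0$, and let $f_q=T^qL^{(q)}[u]/\rho$ be the fraction of the dissipation due to the exponent $q$. For $T_1=T_2e^{-\delta}$ we have $a=\rho_2\sum_qf_qe^{-q\delta}-\rho_1$, with $f_q$ taken at $T_2$.

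Since $a\ge0$ for both signs of $\delta$, the first-order term vanishes and $\sum_q qf_q=n$. In second order, $a$ and $b$ both equal $\frac12\rho\delta^2[\sum_q(q-n)^2f_q-\dot n]$. Equation 8 then gives

$$\sum_q(q-n)^2f_q\ge\dot n+\frac{(h-n)^2}{2\zeta}. \tag{14}$$

### D. A complete test

For two additive mechanisms we can find all of the restrictions. Let $L=L^{(0)}+sL^{(1)}$ with both terms nonnegative. This describes elastic plus $T$-linear scattering ($s=T$), elastic plus Fermi-liquid scattering ($s=T^2$), or added impurities.

Suppose that $\rho_i>0$, the slope $\rho_i'$, $R_i$ and $\mu_i\ge0$ are given at $N$ distinct points $s_i>0$. Form the symmetric Loewner matrices

$$P_{ij}=\frac{\rho_i-\rho_j}{s_i-s_j},\qquad P_{ii}=\rho_i',\qquad Q_{ij}=\rho_i-s_iP_{ij}. \tag{15}$$

For a vector $c$ write $|c|_i^2=c^{\mathsf T}(Q+s_iP)c$. For a matrix $F$ write $c^{(i)}=\sum_jF_{ij}(e_i-e_j)$, where the $e_i$ are the unit vectors.

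*If the data come from such an $L$, then $P$ and $Q$ are positive semidefinite, and every real antisymmetric $F$ satisfies*

$$\Big|\sum_{ij}F_{ij}R_i\Big|\le\sum_i\sqrt{\mu_i}\,|c^{(i)}|_i . \tag{16}$$

*Conversely, data which pass this test are reproduced exactly by a model of the form of Eq. 4 with such an $L$, provided that $P+Q$ is nonsingular. If it is singular, they are reproduced after an arbitrarily small change of the $\rho_i$ and $\rho_i'$.*

We first prove necessity. Since $u_j-u_i\in V_0$, we have $(u_j,L(s_i)u_i)=\rho_i$ for all $j$. Subtracting the equation with $i$ and $j$ exchanged gives

$$(u_i,L^{(1)}u_j)=P_{ij},\qquad (u_i,L^{(0)}u_j)=Q_{ij}.$$

The diagonal elements follow from the touching argument of section III C. Thus $P$ and $Q$ are Gram matrices, and the $v_i$ give the same ones.

Define the symmetric matrix $W_{ij}=\frac12[(v_j,Mu_i)+(v_i,Mu_j)]$, for which $W_{ii}=R_i$. If $\sum_jc_j=0$, then $\sum_j c_ju_j$ and $\sum_j c_jv_j$ lie in $V_0$, and Eq. 6 gives

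$$\Big|\sum_jW_{ij}c_j\Big|\le\sqrt{\mu_i}\,|c|_i . \tag{17}$$

For antisymmetric $F$ we have $\sum_{ij}F_{ij}R_i=\sum_{ij}F_{ij}(W_{ii}-W_{ij})$. Applying Eq. 17 to each $c^{(i)}$ yields Eq. 16.

For the converse, note that the right side of Eq. 16 is a seminorm on all matrices $F$ with zero diagonal. By the Hahn–Banach theorem, the linear functional $\sum F_{ij}R_i$ extends from the antisymmetric matrices to a functional $\sum_{i\ne j}F_{ij}D_{ij}$ bounded by the same seminorm. Agreement on antisymmetric matrices means that $D_{ij}-D_{ji}=R_i-R_j$.

The matrix with $W_{ii}=R_i$ and $W_{ij}=R_i-D_{ij}$ is therefore symmetric. Taking $F$ to vanish outside row $i$ shows that $W$ satisfies Eq. 17. Let $\tilde\mu_i\le\mu_i$ be the smallest constant which may replace $\mu_i$ there.

Now take $\phi=(c,c')\in\mathbb C^N\oplus\mathbb C^N$, regarded as a real vector space, and set

$$J_x+iJ_y=\sum_jc_j,\qquad L=\begin{pmatrix}Q+sP&0\\0&1\end{pmatrix},\qquad M=i\begin{pmatrix}W&\Lambda\\ \Lambda&0\end{pmatrix},$$

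where $\Lambda$ is diagonal with entries $\sqrt{\mu_j-\tilde\mu_j}$. If $P+Q$ is nonsingular, $L$ is positive for $s>0$.

By Eq. 15, every component of $(Q+s_jP)e_j$ equals $\rho_j$. Hence $u=(e_j,0)$ and $v=iu$ are the zero-field solutions at $s_j$. They give the resistivity $\rho_j$ and the slope $P_{jj}=\rho'_j$. By Eq. 6 the Hall coefficient is $R_j$, and the OMR coefficient is $\tilde\mu_j+\Lambda_{jj}^2=\mu_j$.

If $P+Q$ is singular, add $\epsilon\sqrt s$ to $\rho(s)$. This adds the positive definite Cauchy matrix $\epsilon/(\sqrt{s_i}+\sqrt{s_j})$ to $P$, and the same matrix multiplied by $\sqrt{s_is_j}$ to $Q$. The test is still passed and the singularity is removed, which completes the proof.

The construction does not need an unusual band structure. On a circular Fermi surface the harmonics $e^{i(1+4m)\theta}$ diagonalize $-iM$, with eigenvalues proportional to $1+4m$, and only $m=0$ carries current. Choose the $m=0$ component of each model mode to give its current. The rest of the desired matrix $-iM$ is a difference of two positive definite matrices, which can be supplied by finitely many harmonics with $m>0$ and $m<0$. The model is recovered when all distributions orthogonal to these modes relax infinitely fast.

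The use of Loewner matrices to build interpolating models is standard [14]. Equation 8 has the spirit of Prager's bounds for composites [15], and the factor $n(p-n)$ is that of the Bhatia–Davis bound on a variance [16]. We have not found Eqs. 8–14 or Eq. 16 in the literature.

## IV. LSCZNO films: impurities and strain

### A. Strain

Ref. [3] regards the strain scaling as the hardest test for quasiparticle models. If strain multiplied all scattering rates by a factor $g$, the OMR would fall by $g^2$. Two zinc-free films differ in $\alpha$ by a factor of 2.1, so the fall would be 4.4, yet their OMR is the same.

The observed scaling follows from a classical property of perforated conductors [17], which has also been invoked for the Hall effect of mercury-cuprate films [18]. We recall the argument, including the magnetoresistance.

Let a uniform film be pierced by insulating cracks or voids which run through its thickness and are isotropic on average. Let $\mathbf j(\mathbf r)$ be the zero-field current pattern, which depends only on the geometry. No void emits current, so $\mathbf j=\hat{\mathbf z}\times\nabla\chi$ with a single-valued $\chi$ which is constant on each void. In a magnetic field the same pattern requires

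$$\mathbf E=\rho(B)\,\mathbf j+\rho_H(B)\,\hat{\mathbf z}\times\mathbf j=\rho(B)\,\mathbf j-\rho_H(B)\nabla\chi .$$

The first term is a gradient because $\mathbf j$ solves the zero-field problem, and the second is one as it stands. The pattern is therefore the solution at every $B$ and $T$.

On averaging, $\rho_H$ is unchanged and $\rho(B)$ is multiplied by a constant $g\ge1$. It follows that

$$(\rho_0,A,\alpha,C)\to g\,(\rho_0,A,\alpha,C),\qquad \Delta\rho/\rho\to\Delta\rho/\rho,\qquad \zeta\to g^2\zeta .$$

These are exactly the rules found in Ref. [3], including the invariance of $C/\alpha$ and $\zeta/\alpha^2$. The ratio $A/\alpha$ should also be invariant. For the fourteen films with $y\le0.08$ in Table I of that paper it scatters by about 8%, while $\alpha$ varies by a factor of 2.4.

This does not prove that the films contain such defects, and it does not explain the shift of $T_c$ or the extra residual resistivity of the worst films. It does show that the scaling is compatible with any theory of the homogeneous material.

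### B. Impurities

With the common factor removed, the data of Ref. [3] for $y\le0.08$ are described by

$$\rho/A=T+(17+1050\,y)\ {\rm K},$$

$$\cot\Theta_H/\alpha=T^2+(1.8+26\,y)\times10^4\ {\rm K}^2,$$

$$\alpha^2/\zeta=(2.75+65.4\,y)\times10^{-6}\ {\rm K}^{-4}.$$

The first line is our reading of their Table I, and the others are their fits. We use $\alpha=5.65\times10^{-3}$ K$^{-2}$, the value for their best film. We leave out the two films closest to the metal–insulator transition, in which $A/\alpha$ is lower by a third.

Between 70 and 300 K these expressions make $R$ independent of $y$ to within 7%, which is inside the experimental error. Suppose then that, at a fixed temperature, $R$ is constant and $\rho$ is proportional to $s=y+y_0$. In the test of section III D, $Q=0$, all elements of $P$ are equal and positive, and the left side of Eq. 16 vanishes. The test is passed whatever the values $\mu_i$.

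Hence *any* dependence of $\zeta$ on $y$ is compatible with additive zinc scattering, with an arbitrarily small deviation from Matthiessen's rule. The decrease of $\zeta$ can refute a particular model, but not quasiparticle transport as such.

We can also reproduce the dependences on $T$ and $y$ together. Take two complex modes, with $J_x+iJ_y=\phi_0$, $M=i\,{\rm diag}(0,R_*)$ for a constant $R_*>0$, and

$$L[\phi]=\rho\,|\phi_0|^2+k\,|\phi_1-x\phi_0|^2,\qquad x=\sqrt{\frac{R}{R_*}},\qquad k=\frac{\rho R_*}{\zeta R}. \tag{18}$$

Here $\rho$, $R$ and $\zeta$ are the empirical functions. Then $u=(1,x)$, and Eq. 6 gives the Hall coefficient $R_*x^2=R$ and the OMR coefficient $(R_*x)^2/k=\zeta R^2/\rho$. Equations 1–3 therefore hold exactly.

It remains to check that the scattering exponents are admissible. In the variables $\sqrt\rho\,\phi_0$ and $\sqrt k\,(\phi_1-x\phi_0)$, $L$ is the unit matrix and

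$$T\frac{\partial L}{\partial T}=\begin{pmatrix}n&\gamma\\ \gamma&h\end{pmatrix},\qquad \gamma=\frac{h-n}{2\sqrt\zeta}.$$

The eigenvalues lie between 0 and 2 if $4\zeta\ge r+1/r-2$ for both $r=h/n$ and $r=(2-h)/(2-n)$. In the stated range $0.40<n<0.95$, $0.22<h<1.67$ and $\zeta>3.9$. Both ratios then lie between $1/5$ and $5$, so that $r+1/r-2\le3.2$. Equation 7 thus holds with $p=2$.

The derivative $\partial L/\partial y$ has the same form, with $n$ and $h$ replaced by $\partial_y\ln\rho$ and $\partial_y\ln\cot\Theta_H$, and with the positive term $-\partial_y\ln\zeta$ added to the last element. The ratio of the two derivatives lies between 0.7 and 1.1, so this matrix is positive as well. Zinc increases the dissipation of every distribution, as it should.

The rate $k$ which controls the OMR is proportional to $\cot\Theta_H/\zeta$. This is an explicit form of the separation of rates inferred in Ref. [3], obtained from one collision operator. Equation 18 is constructed from the data and is not linear in $y$. It is an existence proof and not a microscopic model.

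## V. Discussion

The consequences of the bounds depend strongly on the size of $\zeta$.

*(1) YBa$_2$Cu$_3$O$_{7-\delta}$ (YBCO)*

At optimal doping the resistivity is linear with a small intercept, $R$ varies as $1/T$, and the Hall conductivity follows $T^{-3}$ from 100 to 360 K [19]. Thus $n\approx1$ and $h\approx2$. The measured $\zeta$ is 1.5–1.7 [2,3]. We take these values to describe a specimen which is isotropic in the plane, such as a twinned crystal. An untwinned crystal requires the orthorhombic form of the bound, with data along both axes.

For $p=1$ and $h=2$, Eq. 11 requires $\zeta\ge2$ whatever the resistivity. With $n\ge0.9$, Eq. 10 raises this to $\zeta>3.3$, and it still requires $\zeta\ge2.25$ if $h$ is only 1.8.

Equation 12 gives an independent contradiction. With $\zeta=1.7$, the slope $d\rho/dT$ would have to fall between 100 and 300 K by at least $A\ln3/(2\zeta)=0.32A$.

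Within the assumptions of section II, no combination of elastic and $T$-linear scattering can therefore describe these data. This holds for every Fermi surface, scattering kernel and microstructure. It extends the numerical finding of Ref. [11] to a general proof, and decides against the model of Ref. [9] for this material. It also shows that the description of Ref. [12] cannot be carried over to optimally doped YBCO, although it says nothing against that description where it was fitted.

The two-patch model [6] has the exponents 0, 1 and 2 and is not excluded. For any model with these exponents, the left side of Eq. 14 is at most $\sum_q(q-1)^2f_q=f_0+f_2$. With Eq. 1, $\rho_0\ge0$ and $h=2$, we obtain

$$f_0+f_2\ge\frac1{2\zeta}\ge0.29 .$$

At least 29% of the dissipation must come from constant and quadratic scattering, even where the total resistivity is linear.

*(2) LSCZNO*

For the best zinc-free film of Ref. [3], the fits give $n=0.945$ and $h=1.655$ at 300 K. Equation 10 with $p=1$ requires $\zeta\ge2.4$, and the measured value is 11. Equation 12 requires only $-T^2\rho''/\rho\ge0.023$, a curvature which the published fits do not resolve. We therefore cannot exclude elastic plus $T$-linear scattering in these films. A measurement of $d^2\rho/dT^2$ at that level, together with $R$ and the OMR, would test the whole class.

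We note finally the limits of the argument. The bounds do not apply if the Fermi surface changes with temperature, as it may when a pseudogap opens, or if the collisions depend on the field. They also do not apply to theories which cannot be cast in the form of Eq. 4. A violation shows that one of these effects, or a scattering exponent outside the assumed range, is present. The converse statements produce positive collision operators, but we have not shown that these arise from a microscopic Hamiltonian.

## VI. Conclusions

In Boltzmann transport with a fixed band structure, different temperature dependences of $\rho$ and $\cot\Theta_H$ imply a minimum orbital magnetoresistance. The sharp bound is Eq. 10, and for the ideal cuprate laws with scattering concave in $T^2$ the threshold is $\zeta=1/2$. For two additive mechanisms, Eq. 16 and the positivity of two Loewner matrices are the only restrictions on the data.

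The bounds exclude elastic plus $T$-linear scattering as an explanation of the reported transport of optimally doped YBCO. The LSCZNO films do not exclude quasiparticle transport: their strain scaling is obtained exactly from the geometry of the current, and their zinc and temperature dependences from a single collision operator with exponents between 0 and 2.
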